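\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dimtrg}{dim.trg}
\newcommand{\RHom}{R\mathscr{H}\!om}
\newcommand{\et}{{\mathrm{\acute{e}t}}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\dia}{\diamondsuit}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Poincar\'e duality for diamonds over an absolute base}
\author{Claude}
\date{Autonomous unpublished manuscript}

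\begin{document}

\begin{abstract}
We extend Poincar\'e duality in the \'etale cohomology of diamonds from smooth morphisms to families with regular fibres, in which the prime $p$ may serve as a coordinate. We then determine exactly which noetherian adic rings are cohomologically smooth over the absolute base. In particular, regular rings formally of finite type over $\Z_p$ are, which answers a question of Scholze. For arbitrary singularities, duality and smooth base change remain true once the Tate twist is replaced by Gabber's dualizing complex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to remove the smoothness hypothesis from the duality theorem in Scholze's six functor formalism for diamonds, \cite{Sch}.

Fix primes $\ell\neq p$ and put $\Lambda=\mathbb F_\ell$. Every small v-stack $X$ has a category $D_\et(X)=D_\et(X,\Lambda)$, with operations $\otimes$, $\RHom$, $f^\ast$ and $Rf_\ast$. We call a map $f$ \emph{admissible} if it is compactifiable, representable in locally spatial diamonds, and locally of finite $\dimtrg$; then $Rf_!$ and $Rf^!$ are defined as well. An admissible map is \emph{$\ell$-cohomologically smooth} if $\omega_f=Rf^!\Lambda$ is invertible and
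\[
Rf^!\cong \omega_f\otimes f^\ast\ ,
\]
compatibly with base change. The same then holds for all $\ell$-power torsion coefficients, and $f^\ast$ commutes with the other operations. By \cite[Theorem 1.10]{Sch}, all of this applies to separated smooth maps of analytic adic spaces over $\Z_p$.

Smoothness is not the natural limit of such a theorem. The final v-sheaf $\ast=\Spd\mathbb F_p$ lies below $\Spd\Z_p$, and seen from there, $p$ is a coordinate like any other. Accordingly, \cite[Question 24.7]{Sch} asks whether $\Spd R\to\ast$ is cohomologically smooth for every \emph{regular} adic $\Z_p$-algebra $R$ topologically of finite type. Fargues--Scholze have since proved this for the ring of integers of a local field, \cite[Corollary IV.2.34]{FS}, and hence for formally smooth algebras over it. We know of no earlier result beyond that case, which leaves out rings such as $\Z_p[[x_1,\ldots,x_n]]/(p-F)$ for a general $F\in(x_1,\ldots,x_n)^2$.

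We will in fact give a complete classification. Let $k$ be a perfect field of characteristic $p$, so that $\Spd W(k)=\Spd k\times\Spd\Z_p$. Let
\[
P=W(k)\langle y_1,\ldots,y_a\rangle[[x_1,\ldots,x_b]]
\]
be the $(p,x_1,\ldots,x_b)$-adic completion of the polynomial ring. It is regular of dimension $e=a+b+1$, and excellent by \cite{Val}.

\begin{definition} For a separated map of finite type $\pi:X\to\Spec P$, put $K_X=R\pi^!\Lambda(e)[2e]$. The scheme $X$ is a homology manifold if $K_X$ is invertible.
\end{definition}

This is Gabber's dualizing complex, and the condition says that the constant sheaf $\Lambda$ is dualizing on $X$, cf.~\cite[Expos\'e XVII]{ILO}. In particular, it does not depend on $\pi$. Regular schemes are homology manifolds by absolute purity.

\begin{theorem}\label{thm:class} Let $R$ be any noetherian $W(k)$-algebra that is complete for an ideal $I$ containing $p$, with the $I$-adic topology. Then
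\[
f:\Spd R=\Spd(R,R)\to\Spd k
\]
is $\ell$-cohomologically smooth if and only if the following two conditions hold.
\begin{enumerate}
\item The $k$-algebra $R/I$ is of finite type; equivalently, the topological ring $R$ is a quotient of some $P$.
\item The scheme $\Spec R$ is a homology manifold.
\end{enumerate}
In particular, if $R$ is a regular domain of dimension $d$ satisfying {\rm(i)}, then $f$ is $\ell$-cohomologically smooth, and in this case $\omega_f\cong\Lambda(d)[2d]$.
\end{theorem}

The regular case rests on a relative statement. For a perfectoid space $S$ of characteristic $p$, let $\Y_S$ be the sousperfectoid space with $\Y_S^\dia=S\times\Spd\Z_p$, \cite[Section II.1.1]{FS}. If $S=\Spa(D,D^+)$ has pseudouniformizer $\varpi$, it is the locus $[\varpi]\neq0$ in $\Spa W(D^+)$. If $S=\Spa(C,\OO_C)$ with $C$ algebraically closed, it is a regular curve, written $\Y_C$.

Let $M\to\Y_S$ be smooth of relative dimension $n$. A geometric point $z:\Spa(C,\OO_C)\to M^\dia$ determines a classical point of $M_C=M\times_{\Y_S}\Y_C$. The local ring there is regular of dimension $n+1$, and we denote its maximal ideal by $\m_z$.

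\begin{theorem}\label{thm:jacobian} Let $M\to\Y_S$ be separated and smooth of relative dimension $n$, and let $Z\subset M^\dia$ be the vanishing locus of $g_1,\ldots,g_r\in\OO(M)$. Assume that $g_1,\ldots,g_r$ are linearly independent in $\m_z/\m_z^2$ for every geometric point $z:\Spa(C,\OO_C)\to Z$. Then $Z\to S$ is $\ell$-cohomologically smooth, with dualizing complex in degree $-2(n+1-r)$.
\end{theorem}

Thus $Z$ need not be smooth, or even flat, over $\Y_S$; it only needs regular fibres over $S$. If $\xi$ is the equation of an untilt $S^\sharp\subset\Y_S$, then the locus $\xi=0$ in a ball over $\Y_S$ is the ball over $S^\sharp$, which is the case behind \cite[Theorem 1.10]{Sch} and an input to our proof. The locus $x_1x_2=\xi$ is a new example.

Over $\Spd k$, even regularity can be dropped. A separated $P$-scheme $X$ of finite type has an associated v-sheaf $f:X^\dia\to\Spd k$, with $(\Spec R)^\dia=\Spd R$ for quotients $R$ of $P$, and there is a pullback functor $c^\ast$ from \'etale sheaves on $X$ to $D_\et(X^\dia)$. For a small v-stack $S$ over $\Spd k$, let $f_S:X_S\to S$ be the base change of $f$. We keep the notation $c^\ast A$ for the pullback to $X_S$. The next theorem says that $f_S$ satisfies all the formulas of \cite[Theorem 1.10]{Sch}; only the invertibility of the dualizing complex is lost.

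\begin{theorem}\label{thm:singular} Let $X$ be any separated $P$-scheme of finite type.
\begin{enumerate}
\item For $B\in D_\et(S)$, one has $Rf_S^!B\cong c^\ast K_X\otimes f_S^\ast B$.
\item For $B,B'\in D_\et(S)$, one has $f_S^\ast\RHom(B,B')\cong\RHom(f_S^\ast B,f_S^\ast B')$.
\item For $v:S'\to S$ with base change $\tilde v:X_{S'}\to X_S$, one has $f_S^\ast Rv_\ast\cong R\tilde v_\ast f_{S'}^\ast$. If $v$ is admissible, also $f_{S'}^\ast Rv^!\cong R\tilde v^!f_S^\ast$.
\item For all $A\in D^b_c(X,\Lambda)$, the complex $c^\ast A$ is $f$-universally locally acyclic. On such complexes, $c^\ast$ commutes with the six operations.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:jacobian} is proved in Section~\ref{sec:jacobian}, Theorem~\ref{thm:singular} in Section~\ref{sec:duality}, and Theorem~\ref{thm:class} in Section~\ref{sec:finite}. We also obtain a necessary and sufficient condition for the cohomological smoothness of any map $\Spd R'\to\Spd R$ between rings formally of finite type, Corollary~\ref{cor:relative}. Families with singular fibres over a general perfectoid base are not treated.

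We briefly describe the arguments. For Theorem~\ref{thm:jacobian}, the essential case is a single equation whose derivative points purely in the direction of $p$. After extracting $p$-power roots of the coordinates, an implicit function theorem turns it into a primitive element of degree one, so the hypersurface becomes \'etale over a perfectoid ball. We descend from there with the trace, using a Kummer class to control the dualizing complex. The use of traces along such towers is taken from the proof of absolute purity by \v{C}esnavi\v{c}ius--Scholze, \cite[Section 3.1]{CS}; related splittings occur in \cite[Section 24]{Sch} and \cite[Corollary IV.2.34]{FS}. Jacobian criteria with a $p$-direction are known in commutative algebra, \cite{HJ}, \cite{Sai}.

The singular case is reduced to the regular one by Gabber's local uniformization theorem. The method is that of Gabber's finiteness theorem, \cite[Expos\'e XIII]{ILO}, which Berkovich has used in analytic geometry, \cite{Ber}. Earlier comparison results in the direction of part (iv) are \cite[Section 27]{Sch}, for schemes over a complete discrete valuation ring, and \cite[Theorem 3.8.1]{Hub} and \cite{BH}, for rigid spaces.

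\section{Local acyclicity}

In this section, we collect the facts about smoothness that we need. For an admissible map $f:X\to S$ and $A\in D_\et(X)$, write $\mathbb DA=\RHom(A,\omega_f)$. Given $S'\to S$ with base change $f':X'\to S'$, and $B\in D_\et(S')$, there is a natural map
\begin{equation}\label{eq:ula}
(\mathbb DA)|_{X'}\otimes f'^\ast B\to\RHom(A|_{X'},Rf'^!B)\ .
\end{equation}
We abbreviate ``universally locally acyclic'' to ULA.

\begin{theorem}[{\cite[IV.2.15, IV.2.19, IV.2.23, IV.2.25, IV.2.33]{FS}}]\label{thm:ula}\leavevmode
\begin{enumerate}
\item The complex $A$ is $f$-ULA if and only if \eqref{eq:ula} is an isomorphism for all $S'$ and $B$. It suffices to check this for $S'=X$ and $B=A$.
\item If $A$ is $f$-ULA, then so is $\mathbb DA$, and $A\cong\mathbb D\mathbb DA$.
\item The map $f$ is $\ell$-cohomologically smooth if and only if $\Lambda$ is $f$-ULA and $\omega_f$ is invertible.
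\end{enumerate}
\end{theorem}

By (i), being ULA is \'etale local on $X$ and stable under cones and retracts. If $q$ is proper and admissible, the map \eqref{eq:ula} for $Rq_\ast A$ is the pushforward of the one for $A$. Thus $Rq_\ast$ preserves ULA complexes, and for a closed immersion $q$ it also detects them.

We say that $f$ is \emph{smooth of dimension $d$} if it is $\ell$-cohomologically smooth and $\omega_f$ sits in degree $-2d$. Dimensions add under composition. We start from two known examples.
\begin{enumerate}
\item A separated smooth map of analytic adic spaces of relative dimension $n$ is smooth of dimension $n$. This is \cite[Proposition 24.4]{Sch}; the degree can be read off on geometric fibres, \cite[Theorem 7.5.3]{Hub}.
\item The map $\Spd\Z_p\to\ast$ is smooth of dimension $1$. Smoothness is \cite[Corollary IV.2.34]{FS}. The space $\Spd\Z_p$ is connected, being the image of an open disc under $t\mapsto(p-[t])$, so the degree is that for $\Spd\mathbb Q_p$, cf.~\cite[Propositions 24.2, 24.5]{Sch}.
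\end{enumerate}

\begin{lemma}\label{lem:divisor} Let $f:X\to S$ be smooth of dimension $d$, and let $i:Z\to X$ be a closed immersion with open complement $j:U\to X$, such that $Z\to S$ is smooth of dimension $d-1$.
\begin{enumerate}
\item One has $j_\ast\Lambda=\Lambda$, the sheaf $R^1j_\ast\Lambda$ is a local system of rank one on $Z$, and $R^mj_\ast\Lambda=0$ for $m>1$.
\item For all $S'\to S$ and $B\in D_\et(S')$, the natural map $(Rj_\ast\Lambda)|_{X'}\otimes f'^\ast B\to Rj'_\ast j'^\ast f'^\ast B$ is an isomorphism, where $j'$ is the base change of $j$.
\end{enumerate}
\end{lemma}

\begin{proof} As $\omega_{fi}=Ri^!\Lambda\otimes i^\ast\omega_f$, the complex $Ri^!\Lambda$ is a local system of rank one in degree $2$. This gives (i). Both $\Lambda$ and $i_\ast\Lambda$ are $f$-ULA, hence so is $j_!\Lambda$. The map in (ii) is \eqref{eq:ula} for $A=j_!\Lambda$, tensored with $\omega_{f'}^{-1}$.
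\end{proof}

\begin{lemma}\label{lem:roots} Let $\mathbf A=(\A^n_{\Z_p})^\dia$, and let $q:\tilde{\mathbf A}\to\mathbf A$ be the space of compatible systems of $p$-power roots of the coordinates. Then $q$ is proper and admissible, and $\Lambda$ is a retract of $Rq_\ast\Lambda$. The same holds for any base change of $q$.
\end{lemma}

\begin{proof} Let $\pi_m:\A^n_{\Z_p}\to\A^n_{\Z_p}$ raise the coordinates to the power $p^m$. By \cite[Proposition 27.5]{Sch}, $\pi_m^\dia$ is proper and representable in spatial diamonds, and $R\pi^\dia_{m\ast}\Lambda$ is the pullback of $\pi_{m\ast}\Lambda$. The limit $q$ is therefore proper and representable in spatial diamonds, with $\dimtrg q=0$, and $Rq_\ast\Lambda$ is the pullback of $\varinjlim_m\pi_{m\ast}\Lambda$, cf.~\cite[Lemma 11.22, Propositions 14.9, 18.3]{Sch}. As $\pi_m$ is finite flat of degree $p^{mn}$, there are trace maps $\mathrm{Tr}_m:\pi_{m\ast}\Lambda\to\Lambda$, \cite[XVII.6.2.3]{SGA4}. By transitivity of traces, the maps $p^{-mn}\mathrm{Tr}_m$ are compatible, and they define a retraction of $\Lambda\to Rq_\ast\Lambda$. The last assertion follows from \cite[Proposition 17.6]{Sch}.
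\end{proof}

\section{Kummer classes}

In this section, we formulate purity along a hypersurface in a way that descends along the covers of Lemma~\ref{lem:roots}.

Let $X$ be a locally spatial diamond over $\Spd\Z_p$, and let $g$ be a function on $X$, i.e.~a map to $(\A^1_{\Z_p})^\dia$. Let $i:Z\to X$ be its vanishing locus, with complement $j:U\to X$. The torsor of $\ell$-th roots of $g$ has a class $\kappa(g)\in H^1(U,\Lambda(1))$. For $F\in D^+_\et(X)$, the identity and multiplication by $\kappa(g)$ define a map
\[
\theta_F:i^\ast F\oplus i^\ast F(-1)[-1]\to i^\ast Rj_\ast j^\ast F\ ,
\]
which is natural in $F$.

\begin{definition} The function $g$ is pure if $\theta_\Lambda$ is an isomorphism.
\end{definition}

This condition is \'etale local near $Z$. It is unchanged if $g$ is multiplied by a unit, as units are \'etale locally $\ell$-th powers. If $g$ is pure, then $Ri^!\Lambda\cong\Lambda(-1)[-2]$.

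\begin{lemma}\label{lem:descend} Let $q:\tilde X\to X$ be a qcqs map of locally spatial diamonds such that $\Lambda$ is a retract of $Rq_\ast\Lambda$. If $g\circ q$ is pure, then $g$ is pure.
\end{lemma}

\begin{proof} By base change, \cite[Proposition 17.6]{Sch}, $\theta_{Rq_\ast\Lambda}$ is the pushforward along $q^{-1}(Z)\to Z$ of the map $\theta_\Lambda$ for $g\circ q$. So it is an isomorphism, and by naturality $\theta_\Lambda$ is a retract of it.
\end{proof}

\begin{proposition}\label{prop:xi} Let $T$ be an affinoid perfectoid space of characteristic $p$, and let $\xi\in W(\OO^+(T))$ be primitive of degree one. Then $\xi$ is pure on $\Y_T^\dia$. Moreover, the dualizing complex of $\Spd\Z_p\to\ast$ is $\Lambda(1)[2]$.
\end{proposition}

\begin{proof} Put $Y=\Spd\Z_p$. Apply Lemma~\ref{lem:divisor} to the first projection $Y\times Y\to Y$ and the diagonal $\Delta$. We get a local system $L=R^1j_\ast\Lambda(1)$ of rank one on $Y$, whose formation commutes with base change. The element $\xi$ defines a map $T\to Y$, and its vanishing locus in $\Y_T^\dia=T\times Y$ is the pullback of $\Delta$. Thus $\kappa(\xi)$ gives a section of $L$ over $T$, and $\xi$ is pure precisely if this section vanishes nowhere.

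The map $T\to Y$ determines $\xi$ up to a unit, so these sections glue to a section $\sigma\in L(Y)$. As $Y$ is connected, it is enough to find one point at which $\sigma\neq0$. This will also give $R\Delta^!\Lambda\cong\Lambda(-1)[-2]$, and hence the last assertion, because $R\Delta^!\Lambda$ is inverse to the dualizing complex of $Y$.

Take $T=\Spa(C,\OO_C)$, where $C$ is the completed algebraic closure of $\mathbb F_p(\!(\varpi)\!)$, and $\xi=p$. The subsets $V_m=\{|p|\leq|[\varpi]|^m\}$ of $\Y_C$ satisfy $\varprojlim_mV_m^\dia=T$, so they are cofinal among the \'etale neighborhoods of the point $p=0$, by \cite[Proposition 11.23]{Sch}. If $\sigma$ vanished, $p$ would have an $\ell$-th root on $V_m\setminus\{p=0\}$ for some $m$. Choose $0<\rho<|\varpi|^m$ outside the divisible group $|C^\times|$. The Gauss norm $|\sum[a_i]p^i|=\max|a_i|\rho^i$ is multiplicative, \cite[Section 1.4]{FF}, and defines a point of $V_m\setminus\{p=0\}$ with value group $|C^\times|\cdot\rho^\Z$. In this group $|p|=\rho$ is not an $\ell$-th power, which is a contradiction.
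\end{proof}

\section{The Jacobian criterion}\label{sec:jacobian}

In this section, we prove Theorem~\ref{thm:jacobian}. We refer to \cite[Section IV.4.1]{FS} for smooth maps of sousperfectoid spaces. In particular, functions whose relative differentials are independent at a point are, after rescaling, part of a system of \'etale coordinates near that point.

Let $M\to\Y_S$ be smooth of relative dimension $n$, and let $z:\Spa(C,\OO_C)\to M^\dia$ be a geometric point, with untilt $C^\sharp$ defined by $\xi$. The completed local ring of $M_C$ at $z$ is a power series ring in $n$ variables over a discrete valuation ring with uniformizer $\xi$ and residue field $C^\sharp$. So there is an exact sequence
\begin{equation}\label{eq:cotangent}
0\to C^\sharp\cdot\xi\to\m_z/\m_z^2\xrightarrow{d}\Omega^1_{M/\Y_S}\otimes C^\sharp\to0\ .
\end{equation}

The main step is an implicit function theorem in the direction of $\xi$.

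\begin{proposition}\label{prop:implicit} Let $T$ be a perfectoid space of characteristic $p$, let $N\to\Y_T$ be \'etale, and let $g\in\OO(N)$ vanish at $x\in|N|$. Assume that $g\notin\m_z^2$ for every geometric point $z$ centered at the rank one generalization of $x$.

Then there are an affinoid perfectoid space $T'$ \'etale over $T$, a primitive element $\xi'\in W(\OO^+(T'))$ of degree one, an open subset $V'\subset\Y_{T'}$, and a map $V'\to N$ over $\Y_T$ with $x$ in its image, such that $g|_{V'}$ is a unit multiple of $\xi'$.
\end{proposition}

The map $V'^\dia\to N^\dia$ is automatically \'etale. For the proof, we need some notation. Let $T=\Spa(D,D^+)$ have pseudouniformizer $\varpi$, let $\xi\in W(D^+)$ be congruent to $p$ modulo $[\varpi]$, and let $m\geq1$. Put $u=\xi/[\varpi]^m$, and
\[
V_m(T,\xi)=\{|\xi|\leq|[\varpi]|^m\}\subset\Y_T\ ,\qquad A_m(T,\xi)=W(D^+)[u]^\wedge_{[\varpi]}\ .
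\]
Then $V_m$ is affinoid, with ring of functions $A_m[1/[\varpi]]$. As $[\varpi]^m,\xi$ is a regular sequence, $W(D^+)[u]$ is defined by the single relation $[\varpi]^mu=\xi$. Hence
\begin{equation}\label{eq:reduction}
A_m/u=W(D^+)/\xi\ ,\qquad A_m/[\varpi]=(D^+/\varpi)[u]\ ,
\end{equation}
the latter being a polynomial ring.

\begin{lemma}\label{lem:weierstrass} If $h\in A_m$ is congruent to $u$ modulo $[\varpi]$, then $h$ is a unit multiple of $u-w$ for some $w\in W(D^+)$.
\end{lemma}

\begin{proof} The map $W(D^+)\oplus A_m\to A_m$, $(w,s)\mapsto w+hs$, is surjective modulo $[\varpi]$ by \eqref{eq:reduction}, and so it is surjective by completeness. Write $u=w+hs$. Reducing modulo $[\varpi]$ and comparing coefficients gives $s\equiv1$. Thus $s$ is a unit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:implicit}] We may assume that $T$ and $N$ are affinoid. Let
\[
T_\infty=\Spa(C,C^+)=\varprojlim_\alpha T_\alpha\ ,\qquad T_\alpha=\Spa(D_\alpha,D_\alpha^+)\ ,
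\]
be the strict localization of $T$ at the image of $x$, written as the limit of its affinoid \'etale neighborhoods. Choose a point $x_\infty$ of $N\times_{\Y_T}\Y_{T_\infty}$ lying over $x$ and over the closed point of $T_\infty$. Let $x^\circ\in N_C$ be its rank one generalization.

First, we show that $x^\circ$ lies over a classical point of $\Y_C$. Near a point of rank one, an \'etale map is finite onto a neighborhood of the image point. So we can replace $N_C\to\Y_C$ by a finite \'etale map $\Spa B'\to\Spa B$ of connected affinoids. By \cite[Theorem II.0.1, Corollary II.1.12]{FS}, $B$ is a principal ideal domain whose maximal ideals are the classical points; then $B'$ is a Dedekind domain. Our hypothesis implies $g\neq0$ in $B'$. Thus the support of $x^\circ$ is a maximal ideal of $B'$, and it lies over a maximal ideal of $B$.

This classical point is defined by $\xi=p-[t]$ for some topologically nilpotent $t\in C$. Choose a pseudouniformizer $\varpi$ on $T$ with $t\in\varpi C^+$. The point $x_\infty$ lies over the closed point of the strictly local space $V(\xi)=\Spa(C^\sharp,C^{\sharp+})\subset\Y_{T_\infty}$, so there is a lift $V(\xi)\to N$ passing through it. As $V(\xi)^\dia=\varprojlim_mV_m(T_\infty,\xi)^\dia$, this lift extends to $V=V_m(T_\infty,\xi)$ for some $m$, by \cite[Proposition 11.23, Lemma 15.6]{Sch}. By \eqref{eq:reduction}, we have $g=\epsilon u$ with $\epsilon\in\OO(V)$. Our hypothesis says that $\epsilon$ does not vanish on $V(\xi)$. Increasing $m$, we may assume that $\epsilon$ is a unit.

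It remains to spread this out. The ideal $(\xi^2,[\varpi]^{m+1})$ of $W(C^+)$ is open, and the Teichm\"uller map is continuous. So for large $\alpha$ there is $t_1\in\varpi D_\alpha^+$ such that $\xi_1=p-[t_1]$ satisfies
\[
\xi_1=\xi(1+\xi\beta)+[\varpi]^{m+1}\gamma\ ,\qquad\beta,\gamma\in W(C^+)\ .
\]
As $1+\xi\beta$ is a unit, replacing $\xi$ by $\xi_1$ changes neither $V$ nor $A=A_m(T_\infty,\xi)$, and $u_1=\xi_1/[\varpi]^m$ is congruent to $u$ modulo $[\varpi]A$.

Put $V_\alpha=V_m(T_\alpha,\xi_1)$ and $A_\alpha=A_m(T_\alpha,\xi_1)$. Then $V^\dia=\varprojlim V_\alpha^\dia$, so $V\to N$ factors through $V_\alpha$ for large $\alpha$. By \eqref{eq:reduction} and torsion-freeness, $\varinjlim A_\alpha\to A$ is an isomorphism modulo every power of $[\varpi]$. Approximating $\epsilon^{-1}$ and $\epsilon$, we find $\delta,\delta'\in\OO(V_\alpha)$ such that the images of
\[
\delta g-u_1\qquad\text{and}\qquad\delta\delta'-1
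\]
lie in $[\varpi]A$. After enlarging $\alpha$, these two elements lie in $[\varpi]A_\alpha$. Then $\delta$ is a unit, and by Lemma~\ref{lem:weierstrass}, $\delta g$ is a unit multiple of $u_1-w$ with $w\in W(D_\alpha^+)$. We can now take $T'=T_\alpha$, $V'=V_\alpha$ and $\xi'=\xi_1-[\varpi]^mw$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jacobian}] The map $M^\dia\to S$ is smooth of dimension $n+1$, and in particular $Z\to S$ is admissible. By Theorem~\ref{thm:ula}~(iii), we may work near a point $x\in|Z|$, with $S$ affinoid. By \eqref{eq:cotangent}, the relative differentials $dg_1,\ldots,dg_r$ have rank $r$ or $r-1$ at $x$. If the rank is $r$, then near $x$, $Z$ comes from a smooth space over $\Y_S$ of relative dimension $n-r$, and we are done.

Otherwise, we may assume that $dg_1,\ldots,dg_{r-1}$ are independent, and replace $M$ by the vanishing locus of $g_1,\ldots,g_{r-1}$. This does not change $n-r$. We are left with one function $g$ such that, for every geometric point $z$ centered at the rank one generalization of $x$,
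\begin{equation}\label{eq:vertical}
g\equiv\lambda\xi\mod\m_z^2\qquad\text{for some }\lambda\in C^{\sharp\times}\ .
\end{equation}

Shrinking $M$, choose an \'etale map $M\to\mathbb B^n_{\Y_S}$. Let $T$ be the perfectoid ball of dimension $n$ over $S$, with coordinates $t_i$. The functions $[t_i]$ define a map $\Y_T\to\mathbb B^n_{\Y_S}$. On diamonds it is given by $t_i\mapsto t_i^\sharp$, so it parametrizes compatible $p$-power roots of the coordinates. Put
\[
N=M\times_{\mathbb B^n_{\Y_S}}\Y_T\ .
\]
Then $N$ is \'etale over $\Y_T$, and Lemma~\ref{lem:roots} applies to $q:N^\dia\to M^\dia$.

Pulling back \eqref{eq:vertical}, we see that Proposition~\ref{prop:implicit} applies at every point of $q^{-1}(x)$. As $q$ is closed, we can shrink $M$ so that $N^\dia$ is covered by \'etale maps $V'^\dia\to N^\dia$ as in that proposition. This has two consequences.

First, $q^{-1}(Z)$ has an \'etale cover by open subsets of the spaces $T'$, which are \'etale over $T$. So $\Lambda$ is ULA for $q^{-1}(Z)\to S$. Pushing forward along $q$ and passing to a retract, we see that $\Lambda$ is ULA for $Z\to S$.

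Second, $g\circ q$ is pure by Proposition~\ref{prop:xi}, so $g$ is pure by Lemma~\ref{lem:descend}. If $i:Z\to M^\dia$ is the inclusion, we get
\[
\omega_{Z/S}=Ri^!\omega_{M^\dia/S}\cong i^\ast\omega_{M^\dia/S}(-1)[-2]\ ,
\]
which is invertible and sits in degree $-2n$. Now apply Theorem~\ref{thm:ula}~(iii).
\end{proof}

\section{Regular schemes}

In this section and the next two, all schemes are separated and of finite type over $P$. For such $X$, a $T$-valued point of $X^\dia$ consists of an untilt $T^\sharp$, a continuous map $P\to\OO^+(T^\sharp)$, and a map of locally ringed spaces $T^\sharp\to X$ over $\Spec P$. For $P=W(k)$, this is the construction of \cite[Section 27]{Sch}. The functor $X\mapsto X^\dia$ preserves fibre products, \'etale maps, and open and closed immersions. Pullback along $X^\dia_v\to X_\et$ gives
\[
c^\ast:D^+(X_\et,\Lambda)\to D^+_\et(X^\dia)\ ,
\]
which commutes with tensor products, with pullbacks, and with $h_!$ for \'etale $h$.

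\begin{lemma}\label{lem:basic} Let $h:X'\to X$ be a map of $P$-schemes.
\begin{enumerate}
\item The maps $h^\dia$ and $f:X^\dia\to\Spd k$ are admissible. If $h$ is proper (resp.~proper and surjective), then so is $h^\dia$.
\item If $h$ is proper, then $c^\ast Rh_\ast\cong Rh^\dia_\ast c^\ast$. In general, $c^\ast Rh_!\cong Rh^\dia_!c^\ast$.
\item The functor $c^\ast$ is conservative.
\end{enumerate}
\end{lemma}

\begin{proof} Locally, $h$ is a closed immersion followed by the projection from an affine space, and $\Spd P$ is open in $(\A^{a+b}_{W(k)})^\dia$. Admissibility thus follows from \cite[Propositions 22.3, 27.5]{Sch}. If $h$ is projective, then $h^\dia$ is proper, and surjectivity can be checked on points, \cite[Lemma 12.11]{Sch}. For proper $h$, Chow's lemma now shows that $h^\dia$ is quasicompact, and the valuative criterion \cite[Proposition 18.3]{Sch} finishes (i).

For proper $h$, both sides of (ii) commute with base change, so the claim can be checked over geometric points $\Spa(C,C^+)\to X^\dia$. There it is \cite[Theorem 3.7.2]{Hub}. The statement about $Rh_!$ follows by Nagata compactification.

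For (iii), we show that every $x\in X$ lifts to $X^\dia$. Let $\p\subset P$ be its image, and let $\m\supset\p$ be a maximal ideal; it is automatically open. Choose an injective local map from $(P/\p)_\m$ to a discrete valuation ring $\OO$. Then $P\to\OO$ is continuous, and the residue field of $x$ embeds over $P$ into some complete algebraically closed valued extension of the fraction field of $\OO$. This gives the lift.
\end{proof}

The next theorem already answers \cite[Question 24.7]{Sch}. Its proof does not use absolute purity.

\begin{theorem}\label{thm:regular} If $X$ is regular, then $f:X^\dia\to\Spd k$ is $\ell$-cohomologically smooth. If $X$ is closed of codimension $r$ in $\A^s_P$, then $f$ has dimension $e+s-r$.
\end{theorem}

\begin{proof} We may assume that $X$ is closed of codimension $r$ in $\Spec Q=\A^s_P$. Rename all the variables of $Q$ as $x_1,\ldots,x_n$, so that $n+1=e+s$. Let $S$ be an affinoid perfectoid space over $\Spd k$. Then $(\Spec Q)_S=M^\dia$, where $M$ is a product over $\Y_S$ of closed discs, open discs and affine lines. The map $Q\to\OO(M)$ commutes with the partial derivatives.

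Working Zariski locally, we may assume that $X$ is cut out by $g_1,\ldots,g_r\in Q$. These are part of a regular system of parameters of $Q_\p$ for every $\p\in X$. We check the hypothesis of Theorem~\ref{thm:jacobian} at a geometric point $z$ over $\p$.

Suppose that $p\notin\p$. It is enough to see that the matrix $(\partial g_j/\partial x_i)$ has rank $r$ on $X[1/p]$. The ring $Q[1/p]$ is regular and Jacobson of dimension at most $n$, and its residue fields at maximal ideals are finite over $W(k)[1/p]$, cf.~\cite[Lemma 7.1.9]{dJ}. We may check the rank at a maximal ideal $\m$. Let $\mu_i$ be the minimal polynomial of $x_i$ modulo $\m$ over $W(k)[1/p]$. The elements $\mu_i(x_i)\in\m$ have invertible Jacobian matrix at $\m$. So the map $\m/\m^2\to\kappa(\m)^n$ given by the partial derivatives is surjective, and hence bijective. This proves the claim.

Suppose that $p\in\p$, so that $C^\sharp=C$ and $\xi=p$. As $k$ is perfect, the $x_i$ form a $p$-basis of $Q/p$, and $\Omega^1_{(Q/p)/\mathbb F_p}$ is free on the $dx_i$. As $\kappa(\p)$ is separable over $\mathbb F_p$, the map
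\[
d:\p/(\p^2+pQ)\otimes_QC\to\Omega^1_{(Q/p)/\mathbb F_p}\otimes C
\]
is injective, \cite[Theorems 25.2, 26.9]{Mat}. Thus the kernel of $\p/\p^2\otimes_QC\to\m_z/\m_z^2$ is contained in the line spanned by $p$. But $p\notin\m_z^2$ by \eqref{eq:cotangent}, so this kernel is zero, and the $g_j$ remain independent.
\end{proof}

\section{Constructible sheaves}

In this section, we compare the functors $Rh_\ast$ and $\RHom$ on $X$ with those on $X_S$. We use three theorems of Gabber, which we state for our schemes.

\begin{theorem}[{\cite{ILO}}]\label{thm:gabber}\leavevmode
\begin{enumerate}
\item {\rm(XVI.3.1.1)} For a closed immersion $i$ of codimension $r$ between regular schemes, the cycle class gives $\Lambda(-r)[-2r]\cong Ri^!\Lambda$. If $r=1$ and $j$ is the complement, $R^1j_\ast\Lambda(1)$ is thus freely generated by the Kummer class of a local equation.
\item {\rm(XIII.1.1.1)} The functors $Rh_\ast$, and hence all six operations, preserve $D^b_c$.
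\item {\rm(VII.1.1, II.3.2.1)} Let $X$ be integral and $Z\subsetneq X$ closed. There are finitely many maps $X_\alpha\to X$ from regular schemes, in which the preimage of $Z$ is empty or the support of a strict normal crossings divisor, and a proper surjection $X'\to X$ which Zariski locally on $X'$ factors through the $X_\alpha$.
\end{enumerate}
\end{theorem}

Fix a small v-sheaf $S$ over $\Spd k$ and $B\in D^+_\et(S)$. For $A\in D^+(X_\et,\Lambda)$, put
\[
\Phi(A)=c^\ast A\otimes f_S^\ast B\in D^+_\et(X_S)\ .
\]

\begin{theorem}\label{thm:compare}\leavevmode
\begin{enumerate}
\item For $h:X'\to X$ and $A\in D^b_c(X',\Lambda)$, the natural map $\Phi(Rh_\ast A)\to Rh_{S\ast}\Phi(A)$ is an isomorphism.
\item For $A,A'\in D^b_c(X,\Lambda)$, the natural map $\Phi(\RHom(A,A'))\to\RHom(c^\ast A,\Phi(A'))$ is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof} For $A\in D^+$, call the pair $(h,A)$ \emph{good} if the map in (i) is an isomorphism. If $(h',A)$ is good, then $(hh',A)$ is good exactly when $(h,Rh'_\ast A)$ is. For proper $h$, all pairs are good, by Lemma~\ref{lem:basic}, base change and the projection formula.

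\smallskip
\emph{Step 1. If $X$ is regular and $j:U\to X$ is the complement of a regular divisor $D$, then $(j,\Lambda)$ is good.} We may assume that $X$ is affine and connected, and that $D=V(g)$. By Theorem~\ref{thm:regular}, Lemma~\ref{lem:divisor} applies to $D^\dia\subset X^\dia$. Its part (ii) reduces us to the case that $B=\Lambda$ and $S$ is perfectoid. By its part (i) and Theorem~\ref{thm:gabber}~(i), we only need to see that $\kappa(g)$ is nonzero in the stalk of $R^1j_{S\ast}\Lambda(1)$ at every geometric point $z$ of $D_S$.

Let $\rho:X'\to X$ be obtained by adjoining an $\ell$-th root of $g$. Then $X'$ is regular, and $j':\rho^{-1}(U)\to X'$ is the complement of a regular divisor, so $j'_{S\ast}\Lambda=\Lambda$ as well. If $\kappa(g)$ vanished at $z$, then on an \'etale neighborhood of $z$ the cover $\rho_S$ would split completely away from $D_S$. On that neighborhood, we would have
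\[
\rho_{S\ast}\Lambda=\rho_{S\ast}j'_{S\ast}\Lambda\cong j_{S\ast}\Lambda^\ell=\Lambda^\ell\ .
\]
But $\rho_S$ is proper and an isomorphism over $D_S$, so the stalk of $\rho_{S\ast}\Lambda$ at $z$ is $\Lambda$.

\smallskip
\emph{Step 2. The same holds if $D=D_1\cup\ldots\cup D_s$ has strict normal crossings.} We induct on $s$. Write $j=j_1j_2$, where $j_1$ is the complement of $D_1\cup\ldots\cup D_{s-1}$. By Step 1, $(j_2,\Lambda)$ is good. The cohomology sheaves of $Rj_{2\ast}\Lambda$ are $\Lambda$ and a Tate twist of the constant sheaf on $D_s$. Both form a good pair with $j_1$, by induction applied to $X$ and to $D_s$.

\smallskip
\emph{Step 3. The pair $(j,\Lambda)$ is good for every open immersion $j:U\to X$.} For $X'\to X$, let $j':U'\to X'$ be the pullback, and let
\[
E(X')=\mathrm{cone}\big(\Phi(Rj'_\ast\Lambda)\to Rj'_{S\ast}\Phi(\Lambda)\big)\in D^+_\et(X'_S)\ .
\]
We form cones in the $\infty$-categorical enhancement, so that any $h:X''\to X'$ gives a map $h_S^\ast E(X')\to E(X'')$, compatibly with composition. It is an isomorphism if $h$ is an open immersion. The complexes $E(X')$ are uniformly bounded below.

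If $h$ is proper and surjective, with \v{C}ech nerve $h_n:X''_n\to X'$, we claim that
\begin{equation}\label{eq:descent}
E(X')\cong\varprojlim_{n\in\Delta}R(h_n)_{S\ast}E(X''_n)\ .
\end{equation}
For the second term of the cone, this is v-descent along $U''_S\to U'_S$, \cite[Proposition 17.3]{Sch}. For the first term, proper descent on $U'$ gives $Rj'_\ast\Lambda=\varprojlim Rh_{n\ast}Rj''_{n\ast}\Lambda$. The functor $\Phi$ commutes with the proper pushforwards $Rh_{n\ast}$. It also commutes with totalizations of uniformly bounded below complexes, as it is left exact up to a shift. This proves \eqref{eq:descent}.

Suppose that not all $E(X')$ vanish. Let $m$ be minimal such that $\mathcal H^m(E(X'))\neq0$ for some $X'$, and fix such an $X'$. Apply Theorem~\ref{thm:gabber}~(iii) to the irreducible components of $X'$ that meet $U'$; on the other components, $E$ is zero. By Step 2, we get a proper surjection $h:X''\to X'$ which Zariski locally on $X''$ factors through schemes $X_\alpha$ with $E(X_\alpha)=0$. So the map of sheaves
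\[
h_S^\ast\mathcal H^m(E(X'))\to\mathcal H^m(E(X''))
\]
is locally zero, and hence zero. On the other hand, its adjoint is injective, by \eqref{eq:descent} and the minimality of $m$. This is a contradiction.

\smallskip
\emph{Step 4. The general case.} By Nagata compactification, $(h,\Lambda)$ is now good for every $h$. Hence so is $(h,\pi_\ast\Lambda)$ for every finite map $\pi$. Any constructible sheaf embeds into such a sheaf $\pi_\ast\Lambda$, \cite[IX.2.14]{SGA4}, and so has a right resolution by them. Both functors in (i) are left exact up to a shift, so (i) follows.

For (ii), assume first that $A=h_!\Lambda$ with $h:X'\to X$ \'etale. The two sides are then $\Phi(Rh_\ast h^\ast A')$ and $Rh_{S\ast}\Phi(h^\ast A')$, which agree by (i). Any constructible sheaf has a left resolution by such sheaves. For fixed $A'$, there is some $m_0$ such that both sides lie in $D^{\geq m-m_0}$ whenever $A\in D^{\leq-m}$. This gives (ii) in general.
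\end{proof}

\section{Duality}\label{sec:duality}

We can now identify the dualizing complex. For $h:X'\to X$, Lemma~\ref{lem:basic}~(ii) gives by adjunction a map $\gamma_h:c^\ast Rh^!\to Rh^{\dia!}c^\ast$, compatible with composition.

\begin{proposition}\label{prop:shriek} The map $\gamma_h$ is an isomorphism on $D^b_c(X,\Lambda)$. Moreover, $\omega_f\cong c^\ast K_X$.
\end{proposition}

\begin{proof} The first claim is local, so we may assume that $h$ is a closed immersion or the projection $\A^1_X\to X$. For a closed immersion, $h_\ast Rh^!=\RHom(h_\ast\Lambda,-)$, and we use Theorem~\ref{thm:compare}~(ii). For the projection, both $Rh^!$ and $Rh^{\dia!}$ are twists of the pullback, so it suffices to consider $\gamma_h:\Lambda(1)[2]\to\omega_{h^\dia}$. This is a map between local systems of rank one in degree $-2$. On each geometric fibre of $h^\dia$ it is adjoint to the trace map, hence nonzero. As the fibres are connected, it is an isomorphism.

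Applying this to the affine space over $W(k)$ whose v-sheaf contains $\Spd P$ as an open subspace, and using Proposition~\ref{prop:xi}, we see that $\Spd P\to\Spd k$ has dualizing complex $\Lambda(e)[2e]$. The second claim now follows from the first, applied to $X\to\Spec P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:singular}] The compatibility of $c^\ast$ with the six operations is contained in Lemma~\ref{lem:basic}, Theorem~\ref{thm:compare} and Proposition~\ref{prop:shriek}. To see that $c^\ast A$ is ULA, we may localize and push forward along a closed immersion, and so assume that $X=\A^s_P$. Then $f$ is smooth. Take $S=X^\dia$ and $B=c^\ast A$, and consider
\[
c^\ast\RHom(A,\Lambda)\otimes f_S^\ast B\to\RHom(c^\ast A,\Lambda)|_{X_S}\otimes f_S^\ast B\to\RHom(c^\ast A,f_S^\ast B)\ ,
\]
where the middle $\RHom$ is formed on $X^\dia$. The first map and the composite are isomorphisms by Theorem~\ref{thm:compare}~(ii). The second map is \eqref{eq:ula}, up to the invertible twist $\omega_f$. So Theorem~\ref{thm:ula}~(i) gives (iv).

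Now let $X$ and $S$ be arbitrary. Part (i) is \eqref{eq:ula} for $A=\Lambda$, combined with Proposition~\ref{prop:shriek}. By Theorem~\ref{thm:ula}~(ii), we can also apply \eqref{eq:ula} to $A=\omega_f$, which gives
\[
f_S^\ast B\cong\RHom(\omega_f|_{X_S},Rf_S^!B)
\]
for all $S$ and all $B\in D_\et(S)$. The right-hand side commutes with $\RHom$, $Rv_\ast$ and $Rv^!$ in the required sense, by \cite[Theorems 1.8, 1.9~(iii)]{Sch}. This gives (ii) and (iii).
\end{proof}

\begin{corollary}\label{cor:iff} A complex $K\in D^b_c(X,\Lambda)$ is invertible if and only if $c^\ast K$ is. The map $f:X^\dia\to\Spd k$ is $\ell$-cohomologically smooth if and only if $X$ is a homology manifold.
\end{corollary}

\begin{proof} The complex $K$ is invertible exactly when $\RHom(K,\Lambda)\otimes K\to\Lambda$ is an isomorphism, and it is then locally a shift of $\Lambda$, \cite[Tag 0FPY]{Stacks}. This condition can be checked after applying $c^\ast$, by Theorem~\ref{thm:compare}~(ii) and Lemma~\ref{lem:basic}~(iii). As $\Lambda$ is always $f$-ULA and $\omega_f=c^\ast K_X$, the second assertion follows from Theorem~\ref{thm:ula}~(iii).
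\end{proof}

There is also a relative version.

\begin{corollary}\label{cor:relative} Let $R\to R'$ be a continuous map of $W(k)$-algebras satisfying condition {\rm(i)} of Theorem~\ref{thm:class}. Write the topological ring $R'$ as a quotient of $R\langle y\rangle[[x]]$, for finite tuples of variables $y$ and $x$. Let $i$ be the resulting closed immersion of spectra, and $i'$ its base change to $\Spec R'\langle y\rangle[[x]]$. Then $h:\Spd R'\to\Spd R$ is $\ell$-cohomologically smooth if and only if $Ri^!\Lambda$ is invertible and its pullback maps isomorphically to $Ri'^!\Lambda$.
\end{corollary}

\begin{proof} The map $\Spd R\langle y\rangle[[x]]\to\Spd R$ is smooth. So $\omega_h$ is an invertible twist of $Ri^{\dia!}\Lambda=c^\ast Ri^!\Lambda$, and similarly for the base change of $h$ to $\Spd R'$. Under these identifications, the map \eqref{eq:ula} for $A=B=\Lambda$ and $S'=\Spd R'$ is a twist of the image under $c^\ast$ of the base change map for $Ri^!\Lambda$. Now use Theorem~\ref{thm:ula}, Lemma~\ref{lem:basic}~(iii) and Corollary~\ref{cor:iff}.
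\end{proof}

\section{Finiteness}\label{sec:finite}

Finally, we show that the finiteness hypothesis made so far is forced.

\begin{proposition}\label{prop:finite} Let $R$ and $I$ be as in Theorem~\ref{thm:class}. If $\Spd R\to\Spd k$ is $\ell$-cohomologically smooth, then $R_0=R/I$ is of finite type over $k$.
\end{proposition}

\begin{proof} First, we show that $R_0$ is integral over a finitely generated subalgebra. Let $F=k(\!(\varpi^{1/p^\infty})\!)$. Then
\[
Z=\Spd R_0\times_{\Spd k}\Spa(F,\OO_F)=\Spa(D,D^+)\ ,
\]
where $D^+$ is the $\varpi$-adic completion of $R_0^{\mathrm{perf}}[\varpi^{1/p^\infty}]$ and $D=D^+[1/\varpi]$. As $\Spd R_0$ is closed in $\Spd R$, the space $Z$ is compactifiable over $F$. So it is open in its canonical compactification $\overline Z=\Spa(D,D')$, where $D'$ is the integral closure of $k+D^{\circ\circ}$, \cite[Propositions 18.7, 22.3]{Sch}.

On the other hand, $Z$ is the filtered intersection of the rational subsets
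\[
U_E=\{|t|\leq1\text{ for all }t\in E\}\subset\overline Z
\]
over finite subsets $E\subset R_0$. By compactness of the constructible topology, $Z=U_E$ for some $E$. Hence $D^+$ is integral over $k[E]+D^{\circ\circ}$. Reducing modulo $D^{\circ\circ}$ shows that $R_0^{\mathrm{perf}}$, and thus $R_0$, is integral over $k[E]$.

Next, let $\m\subset R$ be a maximal ideal. Its residue field $k'$ is algebraic over $k$, and we claim that it is finite. The locus where $\m$ is topologically nilpotent is an open subspace $\Spd\widehat R_\m\subset\Spd R$. As $k'$ is perfect, $\widehat R_\m$ is a $W(k')$-algebra, so this subspace retracts onto $\Spd k'$. Base change to a geometric point $\Spa(C,\OO_C)$ over $\Spd k$. Then $\Spd k'$ becomes the profinite set $\Sigma$ of $k$-embeddings $k'\to C$. Let $V$ be a quasicompact open neighborhood of $\Sigma$ in the base change of $\Spd\widehat R_\m$. As $V$ retracts onto $\Sigma$, the group $H^0(V,\Lambda)$ contains $C^0(\Sigma,\Lambda)$. But $V$ is smooth, so $H^0(V,\Lambda)$ is finite by \cite[Theorem 25.1]{Sch}. Thus $\Sigma$ is finite.

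The proposition now follows from the next lemma.
\end{proof}

\begin{lemma} Let $R_0$ be a noetherian $k$-algebra that is integral over a finitely generated subalgebra, and whose residue fields at maximal ideals are finite over $k$. Then $R_0$ is of finite type over $k$.
\end{lemma}

\begin{proof} We show that $R_0$ is finite over the given subalgebra. As $R_0$ has a finite filtration with quotients $R_0/\p$, we may assume that it is a domain. By Noether normalization, it is then integral over a polynomial subring $Q$. Let $\mathfrak n\subset Q$ be the ideal of the origin, and let hats denote $\mathfrak n$-adic completions. The ring $R_0/\mathfrak nR_0$ is artinian with residue fields finite over $k$, so it has finite dimension $N$ over $k$. Hence $\widehat R_0$ is generated by $N$ elements over $\widehat Q$.

Let $Q'\subset R_0$ be a finite $Q$-subalgebra. Then $Q'\cap\mathfrak n^mR_0$ is contained in the integral closure of the ideal $\mathfrak n^mQ'$, and this is contained in $\mathfrak n^{m-m_0}Q'$ for some $m_0$ independent of $m$, \cite[Propositions 1.6.1, 5.3.4]{HS}. So $Q'\otimes_Q\widehat Q\to\widehat R_0$ is injective, and $Q'$ has rank at most $N$ over $Q$. Therefore the fraction field of $R_0$ is finite over that of $Q$. The integral closure of $Q$ in this field is a finite $Q$-module containing $R_0$.
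\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}] Condition (i) is necessary by Proposition~\ref{prop:finite}. If it holds, write $R$ as a quotient of $P$, so that $\Spd R=(\Spec R)^\dia$. By Corollary~\ref{cor:iff}, smoothness is then equivalent to (ii). Finally, let $R$ be a regular domain of dimension $d$. All maximal ideals of $P$ have height $e$, so $\Spec R$ has codimension $e-d$ in $\Spec P$. By Theorem~\ref{thm:gabber}~(i) and Proposition~\ref{prop:shriek}, we get $\omega_f\cong c^\ast K_{\Spec R}\cong\Lambda(d)[2d]$.
\end{proof}

\end{document}
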